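\documentclass[a4paper,12pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,mathrsfs,esint,enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sL}{\mathsf{L}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diverg}{div}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Fractional variation and complex interpolation]{Fractional variation and complex interpolation: the space between $L^1$ and $W^{1,1}$}
\author{Claude}
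\date{Autonomous unpublished manuscript}

\keywords{Complex interpolation, fractional gradient, fractional variation, Besov space, square function, Schur algorithm.}
\subjclass[2020]{46B70, 46E35, 26A33}

\begin{abstract}
For $p\in(1,+\infty)$, complex interpolation between $L^p$ and $W^{1,p}$ produces the $L^p$ functions whose fractional gradient is in $L^p$. We study the endpoint $p=1$. On the real line, we identify $[L^1,W^{1,1}]_\theta$ completely, by means of a square function. In every dimension, we prove that it lies strictly between $F^\theta_{1,2}$ and $B^\theta_{1,2}$, and that the index $2$ is optimal on both sides. It neither contains nor is contained in the distributional fractional Sobolev space $S^{\theta,1}$, the space $BV^\theta$ of functions with bounded fractional variation, or the Bessel potential space $L^{\theta,1}$. Finally, it is not preserved by the local Riesz transform, so it is not a Besov or Triebel--Lizorkin space.
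\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Fractional variation and interpolation}

Let $\theta\in(0,1)$. The \emph{fractional gradient} of order $\theta$ of a test function $f$ on $\R^n$ is
\[
\nabla^\theta f(x):=\mu_{n,\theta}\int_{\R^n}\frac{(y-x)(f(y)-f(x))}{|y-x|^{n+\theta+1}}\,dy,
\]
with $\mu_{n,\theta}>0$ chosen so that its Fourier symbol is $i\xi|\xi|^{\theta-1}$, see \cite{SS15,Sil20}. Comi and Stefani \cite{CS19} extended $\nabla^\theta$ by duality and introduced the spaces
\begin{align*}
S^{\theta,p}(\R^n)&:=\{f\in L^p(\R^n):\nabla^\theta f\in L^p\},\\
BV^\theta(\R^n)&:=\{f\in L^1(\R^n):\nabla^\theta f\text{ is a finite measure}\}.
\end{align*}
For recent work on these spaces, see \cite{St25,St26}.

Their analysis of the limit $\theta\to1^-$ in \cite{CS23} rests on the formula $\nabla^\theta f=I_{1-\theta}Df$, where $I_{1-\theta}$ is the Riesz potential and $f\in BV(\R^n)$. The kernel is cut at a radius $r>0$. The near part is paid for by $Df$, while the far part is integrated by parts and paid for by $f$. The outcome \cite[Proposition~3.2]{CS23} is
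\begin{equation}\label{eq:CS}
\|\nabla^\theta f\|_{L^1}\le C\big(r^{-\theta}\|f\|_{L^1}+r^{1-\theta}|Df|(\R^n)\big)\qquad\text{for all }r>0.
\end{equation}
This is the inequality satisfied by an interpolation norm of exponent $\theta$. For $p\in(1,+\infty)$ the analogy is exact, since
\begin{equation}\label{eq:p}
[L^p(\R^n),W^{1,p}(\R^n)]_\theta=L^{\theta,p}(\R^n)=S^{\theta,p}(\R^n),
\end{equation}
see \cite{C64,BL76} and \cite{BCCS}. Here $[\cdot,\cdot]_\theta$ is Calder\'on's complex method and $L^{\theta,p}$ is the Bessel potential space. The problem addressed in this paper, which is not considered in \cite{CS23}, is to identify
\[
X^\theta(\R^n):=[L^1(\R^n),W^{1,1}(\R^n)]_\theta
\]
and, in particular, to decide whether any part of \eqref{eq:p} survives at $p=1$. The connection between the fractional gradient and interpolation is among the themes of the open problems in \cite{SS18}.

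\subsection{Interpolation in the standard fractional setting}

The real method is well understood, since $(L^1,W^{1,1})_{\theta,q}=B^\theta_{1,q}$, see \cite{BL76}. For the complex method, the proof of \eqref{eq:p} needs the boundedness of singular integrals and breaks down in $L^1$. It can be repaired if $L^1$ is replaced by the local Hardy space $F^0_{1,2}$, because $[F^0_{1,2},F^1_{1,2}]_\theta=F^\theta_{1,2}$, see \cite{FJ90}. Together, these facts give
\begin{equation}\label{eq:known}
F^\theta_{1,2}(\R^n)\subset X^\theta(\R^n)\subset B^\theta_{1,\infty}(\R^n).
\end{equation}
To the best of our knowledge, nothing sharper was available on these scales, and $X^\theta(\R^n)$ had not been identified in any dimension. The closest results concern couples with fixed smoothness: Milman \cite{M84} identified $[W^{k,1},W^{k,p}]_\theta$ for $p<+\infty$, and Curc\u{a} \cite{Cu24} showed that the expected answer is false for $p=+\infty$ and $n\ge2$.

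\subsection{The complex interpolation space between \texorpdfstring{$L^1$ and $W^{1,1}$}{L1 and W11}}

Let $Z^\theta(\R^n)$ be the space of sums $f=\sum_{j\ge0}f_j$, with $f_j\in W^{1,1}(\R^n)$, for which
\begin{equation}\label{eq:Z}
\int_{\R^n}\Big(\sum_{j\ge0}4^{j\theta}|f_j|^2+4^{j(\theta-1)}|\nabla f_j|^2\Big)^{1/2}dx<+\infty.
\end{equation}
The norm of $f$ is the infimum of \eqref{eq:Z} over all such decompositions. This is the $\ell^2$-interpolation space of the couple, see \cite{KKW06,K15,LL24}. Our first result, Theorem~\ref{thm:line}, solves the identification problem on the line:
\begin{equation}\label{eq:main}
X^\theta(\R)=Z^\theta(\R).
\end{equation}

The other results hold in every dimension. We improve \eqref{eq:known} to
\begin{equation}\label{eq:sandwich}
F^\theta_{1,2}(\R^n)\subsetneq X^\theta(\R^n)\subsetneq B^\theta_{1,2}(\R^n),
\end{equation}
and we find all inclusions between $X^\theta$ and the spaces $B^\theta_{1,q}$, $F^\theta_{1,q}$ with $q\in[1,+\infty]$, see Theorem~\ref{thm:embeddings}. We then prove that no part of \eqref{eq:p} survives. Precisely, by Theorem~\ref{thm:incomparable},
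\begin{equation}\label{eq:incomparable}
X^\theta\not\subset Y\quad\text{and}\quad Y\not\subset X^\theta\qquad\text{for each }Y\in\{S^{\theta,1},BV^\theta,L^{\theta,1}\}.
\end{equation}
Lastly, the local Riesz transform does not preserve $X^\theta$, although it preserves both outer spaces in \eqref{eq:sandwich}, see Theorem~\ref{thm:riesz}. Replacing $W^{1,1}$ with $BV$ changes nothing, see Lemma~\ref{lem:BV}.

Our decompositions resemble the splitting behind \eqref{eq:CS} in \cite{CS23}, but involve all radii at once. An analytic family yields a decomposition $f=\sum_jf_j$ with one term for each radius. However, it only controls the $L^1(\T)$ norms of the associated trigonometric polynomials, and these can be much smaller than the $\ell^2$ norms in \eqref{eq:Z}. We close this gap by correcting each term with a nonlinear function of the \emph{coarser} terms. At its own radius the correction has a small derivative. Moving the cutting radius, as in \eqref{eq:CS}, then makes it small in the interpolation norm. The formula $\nabla^\theta f=I_{1-\theta}Df$ from \cite{CS23} and a similar splitting, performed pointwise near a Cantor set, give the first half of \eqref{eq:incomparable}.

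Several tools come from elsewhere. The discretization of the complex method is Cwikel's \cite{Cw78}. The corrections are built from Schur's algorithm \cite{Sch17} and from a recursion of Rudin--Shapiro type \cite{R59}; Fournier \cite{F74} used such recursions to prove Paley's inequality. Iterating an approximate nonlinear construction is in the spirit of \cite{BB03}. The two one-sided estimates are joined as in Wolff's theorem \cite{W82}.

\subsection{Future developments: the identification in higher dimension}

We do not prove \eqref{eq:main} for $n\ge2$. There we only show that $Z^\theta(\R^n)\subset X^\theta(\R^n)$ and that almost every one-dimensional section of a function in $X^\theta(\R^n)$ belongs to $Z^\theta(\R)$. The missing step is Proposition~\ref{prop:upper}. Its proof applies the chain rule to a dual sequence of Lipschitz functions. For $n\ge2$ these become vector fields, of which only the divergence is controlled.

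\subsection{Organization of the paper}

Section~\ref{sec:prelim} contains notation and the elementary inclusions. Section~\ref{sec:estimates} develops the nonlinear correction and a dual representation of the square-function norm. These are used in Section~\ref{sec:line} to prove \eqref{eq:main}. The results valid in every dimension are in Section~\ref{sec:comparison}. Appendix~\ref{sec:appendix} proves two classical results in the form we need.

\section{Preliminaries}\label{sec:prelim}

\subsection{General notation}

Functions are complex-valued, $\|\cdot\|_p$ is the $L^p$ norm and $\|u\|_{W^{1,1}}=\|u\|_1+\|\nabla u\|_1$. The unit circle $\T$ carries its normalized measure $dw$. Unless we say otherwise, the constants $c,C>0$ depend only on $n$, $\theta$ and parameters already fixed. All our spaces are complete and continuously embedded in $\mathscr S'$. By the Closed Graph Theorem, any inclusion between them is thus continuous.

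We write $\Delta_j$, $j\ge0$, for the inhomogeneous Littlewood--Paley projections, and $\delta_hf=f(\cdot+h)-f$. For $B^s_{p,q}$ and $F^s_{p,q}$ we follow \cite{T83}. By \cite[Sections~2.5.11--2.5.13]{T83}, if $0<s<m$ and $m\in\{1,2\}$, then
\begin{align}
\|f\|_{B^s_{1,2}}&\approx\|f\|_1+\sum_{i=1}^n\Big(\int_0^1h^{-2s}\|\delta_{he_i}^mf\|_1^2\,\frac{dh}h\Big)^{1/2},\label{eq:B}\\
\|f\|_{F^\theta_{1,\infty}}&\approx\|f\|_1+\Big\|\sup_{0<r<1}r^{-\theta}\fint_{B_r}|\delta_hf|\,dh\Big\|_1.\label{eq:F}
\end{align}
By \cite[Theorem~3.1.1]{ST95}, for $q,r\in[1,+\infty]$,
\begin{equation}\label{eq:FB}
F^\theta_{1,q}\subset B^\theta_{1,r}\quad\text{if and only if}\quad q\le r.
\end{equation}
We set $L^{\theta,1}:=(1-\Delta)^{-\theta/2}L^1$. The operator $(-\Delta)^{\theta/2}\colon L^{\theta,1}\to L^1$ is bounded, see \cite[Chapter~V, Section~3.2]{S70}.

\subsection{Basic properties of the complex method}

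Let $\mathscr F$ be the space of bounded continuous maps $U\colon\{0\le\re z\le1\}\to L^1(\R^n)$ that are analytic in the interior, and such that $t\mapsto U(1+it)$ is bounded and continuous in $W^{1,1}$. We put
\[
M_0(U):=\sup_t\|U(it)\|_1,\qquad M_1(U):=\sup_t\|U(1+it)\|_{W^{1,1}},
\]
and $\|U\|_{\mathscr F}:=\max\{M_0(U),M_1(U)\}$. Then $X^\theta=\{U(\theta):U\in\mathscr F\}$ with the quotient norm. By \cite[Lemma~4.3.2]{BL76} and the exponential decay of the Poisson kernel of the strip,
\begin{equation}\label{eq:poisson}
\|U(\theta)\|_{X^\theta}\le C\Big(\int_\R\|U(it)\|_1e^{-|t|}dt\Big)^{1-\theta}\Big(\int_\R\|U(1+it)\|_{W^{1,1}}e^{-|t|}dt\Big)^{\theta}.
\end{equation}

\begin{lemma}[From $BV$ to $W^{1,1}$]\label{lem:BV}
We have $[L^1(\R^n),BV(\R^n)]_\theta=X^\theta(\R^n)$.
\end{lemma}

\begin{proof}
Only the inclusion $\subset$ needs a proof. Let $f\in BV$ and let $f_\eps$ be its standard mollifications. Mollifying an analytic family gives $\|f_\eps\|_{X^\theta}\le\|f\|_{[L^1,BV]_\theta}$. The functions $f_\eps$ converge in $L^1$ and are bounded in $W^{1,1}$, so they are Cauchy in $X^\theta$ by \eqref{eq:poisson}. Hence $\|f\|_{X^\theta}\le\|f\|_{[L^1,BV]_\theta}$. We conclude because $BV$ is dense in $[L^1,BV]_\theta$, see \cite[Theorem~4.2.2]{BL76}.
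\end{proof}

\begin{proposition}[Elementary inclusions]\label{prop:easy}
We have $F^\theta_{1,2}(\R^n)\subset Z^\theta(\R^n)\subset X^\theta(\R^n)$.
\end{proposition}

\begin{proof}
For the first inclusion, take $f_j=\Delta_jf$ and recall that $\nabla$ maps $F^\theta_{1,2}$ into $F^{\theta-1}_{1,2}$. For the second, consider first a finite sum $f=\sum_jf_j$ and let $U(z)=\sum_j2^{j(\theta-z)}f_j$. This function is periodic in the imaginary direction. By the Cauchy--Schwarz inequality and Parseval's identity, applied at each $x$, the means of $\|U(it)\|_1$ and $\|U(1+it)\|_{W^{1,1}}$ over a period are bounded by a multiple of \eqref{eq:Z}. By \eqref{eq:poisson}, so is $\|f\|_{X^\theta}$. For an infinite sum, the partial sums are therefore Cauchy in $X^\theta$, by dominated convergence.
\end{proof}

\section{Estimates and representation formulas for square-function norms}\label{sec:estimates}

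In this section and the next one, $n=1$.

\subsection{Decompositions with a large ratio}

Let $\lambda\ge2$ and $\tau\in(0,1)$. For a sequence $g=(g_j)_{j\in\Z}$ in $W^{1,1}(\R)$, we set
\[
\sS_0(g):=\int_\R\Big(\sum_j|g_j|^2\Big)^{1/2}dx,\qquad
\sS_1(g):=\int_\R\Big(\sum_j\lambda^{-2j}\big(|g_j|^2+|g_j'|^2\big)\Big)^{1/2}dx,
\]
and $\Sigma_\tau g:=\sum_j\lambda^{-j\tau}g_j$. If $g$ is finitely supported, we also set
\[
\sA(g):=\int_\R\int_\T\Big|\sum_jg_j(x)w^j\Big|\,dw\,dx,\qquad\text{so that}\quad\|g_j\|_1\le\sA(g)\le\sS_0(g).
\]
Since $\|g_j\|_1\le\min\{\sS_0(g),\lambda^j\sS_1(g)\}$, the series $\Sigma_\tau g$ converges absolutely in $L^1$ when $\sS_0(g)+\sS_1(g)$ is finite. The sums so obtained form a Banach space $Z^\tau_\lambda$, with $W^{1,1}\subset Z^\tau_\lambda\subset L^1$ and norm
\[
\|f\|_{Z^\tau_\lambda}:=\inf\{\sS_0(g)+\sS_1(g):f=\Sigma_\tau g\}.
\]
If $\lambda=2^L$ with $L\in\mathbb N$, then $Z^\theta_\lambda\subset Z^\theta(\R)$. Indeed, take $f_0=\sum_{j\le0}\lambda^{-j\theta}g_j$, take $f_{Lj}=\lambda^{-j\theta}g_j$ for $j\ge1$, and let the other terms vanish.

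The shift $(\pi g)_j:=g_{j+1}$ satisfies
\begin{equation}\label{eq:shift}
\sA(\pi g)=\sA(g),\quad\sS_0(\pi g)=\sS_0(g),\quad\sS_1(\pi g)=\lambda\,\sS_1(g),\quad\Sigma_\tau(\pi g)=\lambda^\tau\Sigma_\tau g.
\end{equation}
This gives the following counterpart of \eqref{eq:CS}, with $r=\lambda^m$:
\begin{equation}\label{eq:split}
\|\Sigma_\tau g\|_{Z^\tau_\lambda}\le\lambda^{-m\tau}\sS_0(g)+\lambda^{m(1-\tau)}\sS_1(g)\qquad\text{for all }m\in\Z.
\end{equation}

A family of functions $p_k$, defined on a ball centered at $0$ in $\C^{K+1}$ or on the whole space, is called \emph{causal} if
\begin{equation}\label{eq:causal}
p_k(0)=0,\qquad|p_k(a)-p_k(a^*)|\le\sum_{0\le i<k}\Lambda^{k-i}|a_i-a_i^*|.
\end{equation}
Here $\Lambda\ge19$ is an absolute constant, large enough for Lemma~\ref{lem:schur}, and $a_i=0$ for $i>K$. Suppose that $g_0,\dots,g_K$ are locally absolutely continuous functions of $x$. Then so is $p_k(g)$, and $|p_k(g)'|\le\sum_{i<k}\Lambda^{k-i}|g_i'|$ a.e. If $\lambda\ge2\Lambda$, Minkowski's inequality yields
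\begin{equation}\label{eq:chain}
\Big(\sum_k\lambda^{-2k}\big(|p_k(g)|^2+|p_k(g)'|^2\big)\Big)^{1/2}\le\frac{2\Lambda}\lambda\Big(\sum_k\lambda^{-2k}\big(|g_k|^2+|g_k'|^2\big)\Big)^{1/2}\quad\text{a.e.}
\end{equation}
We apply causal families to finitely supported sequences on $\Z$ by translating the indices.

\subsection{A nonlinear correction of Fourier coefficients}

The $L^1(\T)$ norm of a polynomial does not control the $\ell^2$ norm of its coefficients. It does so after a causal correction.

\begin{lemma}[Causal correction]\label{lem:predict}
For every $K$ there is a causal family $p_0,\dots,p_K$ on $\C^{K+1}$ such that
\[
\Big(\sum_{k=0}^K|a_k+p_k(a)|^2\Big)^{1/2}\le8\int_\T\Big|\sum_{k=0}^Ka_kw^k\Big|\,dw\qquad\text{for all }a\in\C^{K+1}.
\]
\end{lemma}

\begin{proof}
For a Laurent polynomial $R=\sum_jR_jw^j$, put $\langle a,R\rangle:=\sum_{j=0}^Ka_jR_j$. We write $\|\cdot\|$ for the supremum on $\T$, also for $\C^2$-valued polynomials. Let $\rho_{-1}:=0$ and
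\[
\rho_k:=\sup\{|\langle a,R\rangle|:\|R\|\le1,\ R_j=0\text{ for }j>k\}.
\]
Then $\rho_k$ is non-decreasing in $k$. It is a norm of $(a_0,\dots,a_k)$, bounded by $\sum_{i\le k}|a_i|$ and by $\int_\T|\sum_ja_jw^j|\,dw$. Below, quotients with denominator $0$ are set equal to $0$. We divide the proof in three steps.

\smallskip
\textit{Step 1: a bounded recursion.} Starting from $P_{-1}=Q_{-1}=0$, define
\begin{gather*}
\widetilde Q_k:=Q_{k-1}+\rho_k-\rho_{k-1},\qquad b_k:=\frac{\langle a,w^k\widetilde Q_k\rangle}{\rho_k},\qquad\gamma_k:=\frac{\overline{b_k}}{6\rho_k},\\
P_k:=P_{k-1}+\gamma_kw^k\widetilde Q_k,\qquad Q_k:=\widetilde Q_k-\overline{\gamma_k}\,w^{-k}P_{k-1}.
\end{gather*}
By induction, $P_k$ has only powers $\le k$ and $Q_k-\rho_k$ has only negative powers. Both depend only on $a_0,\dots,a_k$. Let $V_k:=(P_k,Q_k)$, $\widetilde V_k:=(P_{k-1},\widetilde Q_k)$ and $E_k:=\sum_{i\le k}|b_i|^2$. A direct computation gives
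\begin{equation}\label{eq:identities}
|V_k|^2=(1+|\gamma_k|^2)|\widetilde V_k|^2\quad\text{on }\T,\qquad E_k=6\langle a,P_k\rangle\le6\rho_k\|P_k\|.
\end{equation}
We claim that
\begin{equation}\label{eq:claim}
\|V_k\|\le2\rho_k\qquad\text{and}\qquad E_k\le18\rho_k^2.
\end{equation}
Assume \eqref{eq:claim} for all smaller indices. If $\rho_k=0$, all the quantities vanish. Otherwise,
\[
\|\widetilde V_k\|\le\|V_{k-1}\|+\rho_k-\rho_{k-1}\le2\rho_k,
\]
so $|b_k|\le2\rho_k$ and $|\gamma_k|\le\frac13$. By \eqref{eq:identities} and $\sqrt{1+t}\le1+\frac t2$,
\begin{equation}\label{eq:growth}
\|V_k\|\le\|V_{k-1}\|+\rho_k-\rho_{k-1}+\frac{|b_k|^2}{36\rho_k}\le3\rho_k.
\end{equation}
Thus $E_k\le18\rho_k^2$ by \eqref{eq:identities}. The first inequality in \eqref{eq:growth} holds for the smaller indices too. Summing it, we get
\[
\|V_k\|\le\rho_k+\frac{\sqrt{18}}{36}\sum_{i\le k}\frac{E_i-E_{i-1}}{\sqrt{E_i}}\le\rho_k+\frac{\sqrt{18}}{18}\sqrt{E_k}\le2\rho_k,
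\]
which proves the claim.

\smallskip
\textit{Step 2: the correction.} Define
\[
p_k(a):=\frac{\langle a,w^k(Q_{k-1}-\rho_{k-1})\rangle}{\rho_{k-1}}.
\]
The polynomial in the numerator has only powers $\le k-1$, so $|p_k|\le3\rho_{k-1}$. Since $b_k=a_k+\frac{\rho_{k-1}}{\rho_k}p_k$, we have $|a_k+p_k-b_k|\le3(\rho_k-\rho_{k-1})$. The $\ell^2$ norm of $(a_k+p_k)_k$ is therefore at most $(\sqrt{18}+3)\rho_K\le8\rho_K$.

\smallskip
\textit{Step 3: proof of \eqref{eq:causal}.} We mark with a star the quantities built from $a^*$, and put
\[
\eta_k:=\sum_{i\le k}|a_i-a_i^*|,\qquad d_k:=\|V_k-V_k^*\|.
\]
Then $|\rho_k-\rho_k^*|\le\eta_k$ and $\|\widetilde V_k-\widetilde V_k^*\|\le d_{k-1}+2\eta_k$. By symmetry, for a given $k$ we may assume $\rho_k\ge\rho_k^*$. The number $m:=\langle a,w^k\widetilde Q_k\rangle$ satisfies
\[
|m^*|\le2(\rho_k^*)^2,\qquad|m-m^*|\le\rho_k(d_{k-1}+4\eta_k).
\]
As $6\gamma_k=\overline m/\rho_k^2$, it follows that $6\rho_k^*|\gamma_k-\gamma_k^*|\le d_{k-1}+8\eta_k$. Hence
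\[
d_k\le(1+|\gamma_k|)\|\widetilde V_k-\widetilde V_k^*\|+|\gamma_k-\gamma_k^*|\,\|\widetilde V_k^*\|\le2d_{k-1}+6\eta_k,
\]
and so $d_k\le12\sum_{i\le k}2^{k-i}|a_i-a_i^*|$. Similarly, $\mu:=\langle a,w^{k+1}(Q_k-\rho_k)\rangle$ satisfies $|\mu^*|\le3(\rho_k^*)^2$ and $|\mu-\mu^*|\le\rho_k(d_k+4\eta_k)$. As $p_{k+1}=\mu/\rho_k$, we conclude that
\[
|p_{k+1}-p_{k+1}^*|\le d_k+7\eta_k\le19\sum_{i\le k}2^{k-i}|a_i-a_i^*|.\qedhere
\]
\end{proof}

As a consequence, $\sS_0$ can be replaced by the smaller quantity $\sA$.

\begin{proposition}\label{prop:mixed}
If $\lambda^\theta\ge4\Lambda$ and $g$ is finitely supported, then
\[
\|\Sigma_\theta g\|_{Z^\theta_\lambda}\le16\big(\sA(g)+\sS_1(g)\big).
\]
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:predict} at each $x$, on an interval of indices containing the support of $g$. Let $p=(p_k(g))_k$, extended by zero outside this interval. By that lemma and \eqref{eq:chain},
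\[
\sS_0(g+p)\le8\sA(g),\qquad\sA(p)\le9\sA(g),\qquad\sS_1(p)\le\frac{2\Lambda}\lambda\sS_1(g).
\]
Let $g^{(1)}:=-\lambda^{-\theta}\pi p$. By \eqref{eq:shift}, we have $\Sigma_\theta g=\Sigma_\theta(g+p)+\Sigma_\theta g^{(1)}$, with
\[
\|\Sigma_\theta(g+p)\|_{Z^\theta_\lambda}\le8\big(\sA(g)+\sS_1(g)\big),\qquad\sA(g^{(1)})\le\tfrac12\sA(g),\qquad\sS_1(g^{(1)})\le\tfrac12\sS_1(g).
\]
We repeat the construction with $g^{(1)}$, and so on. The remainders $\Sigma_\theta g^{(m)}$ tend to $0$ in $L^1$, because $\|g_j^{(m)}\|_1\le2^{-m}\min\{\sA(g),\lambda^j\sS_1(g)\}$. The other terms form a series that converges absolutely in $Z^\theta_\lambda$, with the required bound.
\end{proof}

\subsection{A dual representation formula}

Let $\sL u:=u+u'$. This is an isomorphism from $W^{1,1}(\R)$ onto $L^1(\R)$, whose inverse is the convolution with $e^{-x}\chi_{(0,+\infty)}$. For a sequence $\gamma=(\gamma_k)_{k\in\Z}$ in $W^{1,\infty}(\R)$ and for $f\in W^{1,1}(\R)$, we set
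\begin{gather*}
\sT_0(\gamma):=\Big\|\Big(\sum_k|\gamma_k|^2\Big)^{1/2}\Big\|_\infty,\qquad
\sT_1(\gamma):=\Big\|\Big(\sum_k\lambda^{-2k}\big(|\gamma_k|^2+|\gamma_k'|^2\big)\Big)^{1/2}\Big\|_\infty,\\
\langle f,\gamma\rangle_\tau:=\sum_k\lambda^{-k(1-\tau)}\int_\R\gamma_k\,\sL f\,dx.
\end{gather*}

\begin{lemma}[Dual representation]\label{lem:dual}
Let $\lambda^\tau,\lambda^{1-\tau}\ge2$ and $f\in W^{1,1}(\R)$.
\begin{enumerate}[(i)]
\item If $\sT_0(\gamma)$ and $\sT_1(\gamma)$ are finite, then
\[
|\langle f,\gamma\rangle_\tau|\le3\big(\sT_0(\gamma)+\lambda^{-\tau}\sT_1(\gamma)\big)\|f\|_{Z^\tau_\lambda}.
\]
\item There is a finitely supported $\gamma$ such that
\[
\sT_0(\gamma)\le6,\qquad\sT_1(\gamma)\le18\lambda^\tau,\qquad|\langle f,\gamma\rangle_\tau|\ge\tfrac12\|f\|_{Z^\tau_\lambda}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
\textit{Proof of (i).} Let $f=\Sigma_\tau g$. Since $\int\gamma_k\sL f=\int(\gamma_k-\gamma_k')f$, we can expand $\langle f,\gamma\rangle_\tau$ as a double series in $j$ and $k=j+m$. For $m\ge0$ we keep the derivative on $g_j$, and for $m<0$ we move it onto $\gamma_k$. This gives
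\begin{align*}
\langle f,\gamma\rangle_\tau&=\sum_{m\ge0}\lambda^{-m(1-\tau)}\sum_j\int_\R\gamma_{j+m}\,\lambda^{-j}\sL g_j\,dx\\
&\quad+\sum_{m<0}\lambda^{m\tau}\sum_j\int_\R\lambda^{-j-m}(\gamma_{j+m}-\gamma_{j+m}')\,g_j\,dx.
\end{align*}
The inner sums are bounded in absolute value, term by term, by $\sqrt2\,\sT_0(\gamma)\sS_1(g)$ and $\sqrt2\,\sT_1(\gamma)\sS_0(g)$ respectively. Summing in $m$ proves (i).

\smallskip
\textit{Proof of (ii).} Let $\phi$ be a functional on $Z^\tau_\lambda$ of norm at most $1$ with $\phi(f)=\|f\|_{Z^\tau_\lambda}$. Convolution with a probability density is a contraction on $L^1(\R;\ell^2)$ and on $L^\infty(\R;\ell^2)$. Hence, for finitely supported $g$,
\[
|\phi(\Sigma_\tau g)|\le\sS_0(g)+\sS_1(g)\le\|(g_j)\|_{L^1(\ell^2)}+3\|(\lambda^{-j}\sL g_j)\|_{L^1(\ell^2)}.
\]
By the Hahn--Banach Theorem there are $\alpha,\beta\in L^\infty(\R;\ell^2)$, of norm at most $3$, such that
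\[
\lambda^{-j\tau}\phi(u)=\int_\R\big(\alpha_ju+\lambda^{-j}\beta_j\sL u\big)\,dx\qquad\text{for all }u\in W^{1,1},\ j\in\Z.
\]
Let $\widetilde\alpha_j\in W^{1,\infty}$ solve $\widetilde\alpha_j-\widetilde\alpha_j'=\alpha_j$. The norms of $(\widetilde\alpha_j)$ and $(\widetilde\alpha_j')$ in $L^\infty(\ell^2)$ are at most $3$ and $6$. Since $\sL$ is onto $L^1$, the function
\[
\Phi:=\lambda^{j\tau}\widetilde\alpha_j+\lambda^{-j(1-\tau)}\beta_j
\]
does not depend on $j$, and $\phi(u)=\int\Phi\,\sL u$. We can therefore define
\[
\gamma_k:=\beta_k-\lambda^{-(1-\tau)}\beta_{k+1}=\lambda^k\big(\lambda^\tau\widetilde\alpha_{k+1}-\widetilde\alpha_k\big).
\]
The first expression gives $\sT_0(\gamma)\le6$, and the second gives $\sT_1(\gamma)\le18\lambda^\tau$. Moreover,
\[
\sum_{k=-K}^{K-1}\lambda^{-k(1-\tau)}\gamma_k=\Phi-\lambda^{-K(1-\tau)}\beta_K-\lambda^{-K\tau}\widetilde\alpha_{-K}\to\Phi\qquad\text{in }L^\infty
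\]
as $K\to+\infty$. It remains to truncate $\gamma$ to $-K\le k<K$ with $K$ large.
\end{proof}

\section{Identification of the interpolation space on the line}\label{sec:line}

Fix $\sigma:=\frac{1+\theta}2$. A \emph{$\lambda$-polynomial} is a finite sum $U(z)=\sum_j\lambda^{-jz}g_j$ with $g_j\in W^{1,1}(\R)$. For such a function and $\tau\in\{\theta,\sigma\}$, the quantity
\[
M_\tau(U):=\sup_t\|U(\tau+it)\|_{Z^\tau_\lambda}
\]
is finite. We shall bound each of $M_\theta$ and $M_\sigma$ by a power of the other, using one side of the strip at a time.

\subsection{The estimate at the endpoint \texorpdfstring{$L^1$}{L1}}

\begin{proposition}\label{prop:lower}
If $\lambda^\theta\ge4\Lambda$, then every $\lambda$-polynomial $U$ satisfies
\[
M_\theta(U)\le C\,M_0(U)^{1-\frac\theta\sigma}M_\sigma(U)^{\frac\theta\sigma},
\]
where $C$ depends only on $\theta$ and $\lambda$.
\end{proposition}

\begin{proof}
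We may assume $U\ne0$. We divide the proof in two steps.

\smallskip
\textit{Step 1: an additive bound.} We show that
\begin{equation}\label{eq:additive}
\|U(\theta)\|_{Z^\theta_\lambda}\le C\big(M_0(U)+M_\sigma(U)\big).
\end{equation}
Clearly $U(\theta)=\Sigma_\theta g$ and $\sA(g)\le M_0$. Let $J$ be a set of $H$ consecutive integers containing the support of $g$, and let $t_l:=\frac{2\pi l}{H\log\lambda}$ for $l=1,\dots,H$. Write $U(\sigma+it_l)=\Sigma_\sigma u^l$, with $\sS_0(u^l)+\sS_1(u^l)\le2M_\sigma$. By discrete Fourier inversion, for $j\in J$,
\[
g_j=\frac{\lambda^{j\sigma}}H\sum_{l=1}^H\lambda^{ijt_l}U(\sigma+it_l)=\sum_{m\in\Z}\lambda^{-m\sigma}e^m_j,\qquad\text{where}\quad e_j^m:=\frac1H\sum_{l=1}^H\lambda^{ijt_l}u^l_{j+m}.
\]
Put $e_j^m:=0$ for $j\notin J$. Then $\sS_0(e^m)\le2M_\sigma$ and $\sS_1(e^m)\le2\lambda^mM_\sigma$. We split $g=g^++g^-$, collecting the terms with $m\ge0$ and $m<0$ respectively.

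By \eqref{eq:split} with $-m$ in place of $m$, we have $\|\Sigma_\theta e^m\|_{Z^\theta_\lambda}\le4\lambda^{m\theta}M_\sigma$. Since $\sigma>\theta$, it follows that
\[
\|\Sigma_\theta g^+\|_{Z^\theta_\lambda}\le CM_\sigma,\qquad\sS_0(g^+)\le CM_\sigma.
\]
On the other hand,
\[
\sS_1(g^-)\le2M_\sigma\sum_{m<0}\lambda^{m(1-\sigma)}\le CM_\sigma,\qquad\sA(g^-)\le\sA(g)+\sS_0(g^+)\le M_0+CM_\sigma.
\]
Proposition~\ref{prop:mixed}, applied to $g^-$, now gives \eqref{eq:additive}.

\smallskip
\textit{Step 2: optimization.} For $\nu\in\Z$ and $t\in\R$, apply \eqref{eq:additive} to the $\lambda$-polynomial $\lambda^{\nu(z-\theta)}U(z+it)$. We obtain
\[
M_\theta\le C\big(\lambda^{-\nu\theta}M_0+\lambda^{\nu(\sigma-\theta)}M_\sigma\big).
\]
The statement follows by choosing $\nu$ with $\lambda^{\nu\sigma}\le M_0/M_\sigma<\lambda^{(\nu+1)\sigma}$.
\end{proof}

\subsection{The estimate at the endpoint \texorpdfstring{$W^{1,1}$}{W11}}

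\begin{proposition}\label{prop:upper}
If $\lambda$ is large enough in terms of $\theta$, then every $\lambda$-polynomial $U$ satisfies
\[
M_\sigma(U)\le C\,M_\theta(U)^{\frac12}M_1(U)^{\frac12},
\]
where $C$ depends only on $\theta$ and $\lambda$.
\end{proposition}

\begin{proof}
We assume from the start that $\lambda\ge2\Lambda$ and $\lambda^\theta,\lambda^{1-\sigma}\ge2$. By a vertical translation, it is enough to estimate the norm of $f:=U(\sigma)$ in $Z^\sigma_\lambda$. We divide the proof in two steps.

\smallskip
\textit{Step 1: a bounded test family.} In this step, $C$ is an absolute constant. Let $\eps\in(0,\frac14]$. By Lemma~\ref{lem:dual}(ii), there is a finitely supported $\gamma$ with
\[
\sT_0(\gamma)\le\eps,\qquad\sT_1(\gamma)\le3\eps\lambda^\sigma,\qquad|\langle f,\gamma\rangle_\sigma|\ge\frac\eps{12}\|f\|_{Z^\sigma_\lambda}.
\]
Suppose that $\gamma_k=0$ for $k<k_0$. We apply Lemma~\ref{lem:schur} at each $x$ to $(\gamma_{k_0+k}(x))_{k\ge0}$ and multiply the result by $w^{k_0}$. This produces a function $S(x,w)=\sum_{k\ge k_0}s_k(x)w^k$ with $|S(x,w)|\le|w|^{k_0}$ for $0<|w|\le1$. Its coefficients are $s=\gamma+e+q$, where
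\[
e_k=\gamma_k\Big(\prod_{i<k}(1-|\gamma_i|^2)-1\Big)
\]
and $q$ is a causal function of $\gamma$.

We have $|e_k|\le\eps^2|\gamma_k|$ and $|e_k'|\le2\eps^2\sum_{i\le k}|\gamma_i'|$. Hence $\sT_0(e)\le\eps^3$ and $\sT_1(e)\le C\eps^3\lambda^\sigma$. By Parseval's identity, $\sT_0(s)\le1$, so that $\sT_0(q)\le2$. By \eqref{eq:chain}, $\sT_1(q)\le C\lambda^{\sigma-1}$. Consequently,
\[
\sT_0(\pi q)\le2,\qquad\sT_1(\pi q)\le C\lambda^\sigma,\qquad\langle f,q\rangle_\sigma=\lambda^{-(1-\sigma)}\langle f,\pi q\rangle_\sigma.
\]
Applying Lemma~\ref{lem:dual}(i) to $e$ and to $\pi q$, we find
\[
|\langle f,s\rangle_\sigma|\ge\Big(\frac\eps{12}-C\eps^3-C\lambda^{-(1-\sigma)}\Big)\|f\|_{Z^\sigma_\lambda}.
\]
We fix first $\eps$ small and then $\lambda$ large, so that the factor on the right is at least $\frac\eps{24}$.

\smallskip
\textit{Step 2: the Three Lines Theorem.} The function
\[
h(z):=\int_\R S(x,\lambda^{z-1})\,\sL U(z)(x)\,dx
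\]
is bounded and continuous for $\theta\le\re z\le1$, and analytic in the interior. We have $h(\sigma)=\langle f,s\rangle_\sigma$ and $|h(1+it)|\le M_1$. Since $\sT_0(s)\le1$ and $\sT_1(s)\le C\lambda^\sigma$, Lemma~\ref{lem:dual}(i) with $\tau=\theta$ gives
\[
|h(\theta+it)|=\big|\big\langle U(\theta+it),(\lambda^{ikt}s_k)_k\big\rangle_\theta\big|\le CM_\theta.
\]
As $\sigma$ is the midpoint of $[\theta,1]$, we get $|h(\sigma)|\le CM_\theta^{1/2}M_1^{1/2}$. Step~1 completes the proof.
\end{proof}

\subsection{The identification}

\begin{theorem}[$X^\theta=Z^\theta$ on the line]\label{thm:line}
For every $\theta\in(0,1)$, we have
\[
[L^1(\R),W^{1,1}(\R)]_\theta=Z^\theta(\R)
\]
with equivalent norms.
\end{theorem}

\begin{proof}
In view of Proposition~\ref{prop:easy}, we only need the inclusion $\subset$. Fix a power $\lambda$ of $2$ for which Propositions~\ref{prop:lower} and~\ref{prop:upper} both hold. If $U$ is a $\lambda$-polynomial with $\|U\|_{\mathscr F}\le1$, they give
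\[
M_\theta(U)\le C\,M_\theta(U)^{\frac\theta{2\sigma}}.
\]
Since $M_\theta(U)$ is finite and $\frac\theta{2\sigma}<1$, we deduce that $M_\theta(U)\le C$. By homogeneity,
\begin{equation}\label{eq:poly}
\|U(\theta)\|_{Z^\theta_\lambda}\le C\|U\|_{\mathscr F}\qquad\text{for every $\lambda$-polynomial }U.
\end{equation}
Now let $U\in\mathscr F$ be arbitrary, and let $(U_m)_m$ be given by Lemma~\ref{lem:periodic}. By \eqref{eq:poly}, the sequence $(U_m(\theta))_m$ is Cauchy in $Z^\theta_\lambda$, with norms at most $C\|U\|_{\mathscr F}$. It converges to $U(\theta)$ in $L^1$. Hence $U(\theta)\in Z^\theta_\lambda\subset Z^\theta(\R)$, with the required bound.
\end{proof}

\section{Comparison with the standard fractional spaces}\label{sec:comparison}

From now on $n\ge1$ is arbitrary and $x=(x_1,x')\in\R\times\R^{n-1}$. For $n=1$, all factors depending on $x'$ are omitted.

\subsection{The inclusion \texorpdfstring{$X^\theta\subset B^\theta_{1,2}$}{in the Besov space}}

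\begin{proposition}\label{prop:besov}
Every $f\in X^\theta(\R^n)$ satisfies
\begin{equation}\label{eq:slice}
\int_{\R^{n-1}}\|f(\cdot,x')\|_{Z^\theta(\R)}\,dx'\le C\|f\|_{X^\theta(\R^n)},
\end{equation}
and likewise in the other coordinate directions. Moreover, $X^\theta(\R^n)\subset B^\theta_{1,2}(\R^n)$.
\end{proposition}

\begin{proof}
We have $W^{1,1}(\R^n)\subset L^1(\R^{n-1};W^{1,1}(\R))$. By \cite[Theorem~5.1.2]{BL76}, the identity $[L^1(A_0),L^1(A_1)]_\theta=L^1([A_0,A_1]_\theta)$ holds for every Banach couple. Thus \eqref{eq:slice} follows from Theorem~\ref{thm:line}.

Next, let $u=\sum_ju_j\in Z^\theta(\R)$ and put $a_j:=2^{j\theta}\|u_j\|_1+2^{j(\theta-1)}\|u_j'\|_1$. By Minkowski's inequality, $\|(a_j)\|_{\ell^2}$ is bounded by a multiple of the integral in \eqref{eq:Z}. If $2^{-k-1}\le h\le2^{-k}$, then
\[
h^{-\theta}\|\delta_hu\|_1\le h^{-\theta}\sum_j\min\{2\|u_j\|_1,h\|u_j'\|_1\}\le C\sum_j\min\{2^{(k-j)\theta},2^{(j-k)(1-\theta)}\}\,a_j.
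\]
Young's inequality and \eqref{eq:B} give $Z^\theta(\R)\subset B^\theta_{1,2}(\R)$. Finally, by Minkowski's integral inequality and \eqref{eq:slice},
\[
\Big(\int_0^1h^{-2\theta}\|\delta_{he_1}f\|_1^2\,\frac{dh}h\Big)^{1/2}\le C\int_{\R^{n-1}}\|f(\cdot,x')\|_{B^\theta_{1,2}(\R)}\,dx'\le C\|f\|_{X^\theta}.
\]
The same holds in the other directions, and we conclude by \eqref{eq:B}.
\end{proof}

\subsection{A family of functions on a Cantor set}

Let $b\ge8$ be a large number, to be fixed in terms of $\theta$, and let $\mathcal I_0:=\{[0,1]\}$. For $I=[a,a+\ell]\in\mathcal I_j$, where $\ell=b^{-j}$, we set
\[
I^-:=\Big[a,a+\frac\ell b\Big],\qquad I^+:=\Big[a+\ell-\frac\ell b,a+\ell\Big],\qquad I^\circ:=\Big[a+\frac\ell4,a+\frac\ell3\Big].
\]
The family $\mathcal I_{j+1}$ consists of all the intervals $I^\pm$. The intervals $I^\circ$ lie in distinct gaps of the construction, so they are pairwise disjoint.

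Given $N\ge2$, let $\varrho$ equal $(b/2)^N$ on $\bigcup\mathcal I_N$ and $0$ elsewhere. Thus $\int_I\varrho=2^{-j}$ for $I\in\mathcal I_j$ and $j\le N$. For $j<N$, let $r_j$ equal $1$ on $I^-$ and $-1$ on $I^+$, for all $I\in\mathcal I_j$. Define
\[
g_j(x):=\int_{-\infty}^xr_j\varrho\,dy,\qquad f_N:=\sum_{j=0}^{N-1}b^{j(1-\theta)}g_j.
\]
The function $g_j$ is Lipschitz, vanishes outside $\bigcup\mathcal I_j$, and satisfies $0\le g_j\le2^{-j-1}$. In particular, $\|g_j\|_1\le b^{-j}$ and $\|f_N\|_1\le C$.

\begin{lemma}\label{lem:cantor_upper}
For every $\zeta\in C_c^\infty(\R^{n-1})$, we have
\[
\|f_N\otimes\zeta\|_{X^\theta(\R^n)}\le C\|\zeta\|_{W^{1,1}}N^{1-\frac\theta2}.
\]
\end{lemma}

\begin{proof}
Let $U(z):=\sum_{j<N}b^{j(1-z)}g_j$. Then $\|U(it)\|_1\le N$ and $\|U(1+it)\|_1\le2$. The functions $r_j$ are orthonormal for the probability measure $\varrho\,dx$, so
\[
\|U(1+it)'\|_1=\int_\R\Big|\sum_{j<N}b^{-ijt}r_j\Big|\varrho\,dx\le\sqrt N.
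\]
We conclude by applying \eqref{eq:poisson} to $U\otimes\zeta$.
\end{proof}

The next lemma is a pointwise version of the splitting behind \eqref{eq:CS}.

\begin{lemma}\label{lem:cantor_lower}
Let $K(x)$ be one of the kernels $|x|^{-\theta}$, $\sgn(x)|x|^{-\theta}$, $1/x$, and let $\beta\in\{\theta,1\}$ be such that $|K(x)|=|x|^{-\beta}$. If $b$ is large enough in terms of $\theta$, then
\[
\int_\R K(x-y)f_N'(y)\,dy\ge c\,2^{-j}b^{j(1-\theta+\beta)}\qquad\text{for all }j<N,\ I\in\mathcal I_j,\ x\in I^\circ.
\]
\end{lemma}

\begin{proof}
Put $\ell:=b^{-j}$ and $\kappa:=2^{-j}b^{j\beta}$, and assume $b^\theta\ge4$. For $1\le m\le j$, let $J_m\in\mathcal I_m$ be the sibling of the interval of $\mathcal I_m$ containing $I$. The intervals $I^-,I^+,J_1,\dots,J_j$ cover $\bigcup\mathcal I_{j+1}$, and
\[
\dist(x,I^\pm)\ge\frac\ell8,\qquad\dist(x,J_m)\ge\frac{b^{1-m}}2.
\]
Suppose that $\nu\ge0$ vanishes outside these intervals and gives each of them at most the mass that $\varrho$ does. Summing over the intervals, we get
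\begin{equation}\label{eq:potential}
\int_{\R\setminus I}\frac{\nu(y)\,dy}{|x-y|^\beta}\le\sum_{m=1}^j2^{1-m}b^{(m-1)\beta}\le4b^{-\beta}\kappa,\qquad\int_\R\frac{\nu(y)\,dy}{|x-y|^\beta}\le9\kappa.
\end{equation}
We now estimate $T_i:=\int K(x-y)g_i'(y)\,dy$ in three cases.

If $i<j$, we take $\nu=\varrho$ in \eqref{eq:potential} and get $|T_i|\le9\kappa$.

If $i>j$, we integrate by parts. The function $\nu=b^ig_i$ is admissible in \eqref{eq:potential}, and $|K'(x-y)|\le8b^j|x-y|^{-\beta}$ on its support. Hence $|T_i|\le72\,b^{j-i}\kappa$.

If $i=j$, we note that $0<x-y\le\ell/3$ for $y\in I^-$, while $|x-y|\ge\ell/2$ for $y\in I^+$. Hence $T_j\ge\big(\frac12(3^\beta-2^\beta)-4b^{-\beta}\big)\kappa$.

Altogether, the integral in the statement is at least
\[
b^{j(1-\theta)}\kappa\Big(\frac{3^\beta-2^\beta}2-4b^{-\beta}-9\sum_{m\ge1}b^{-m(1-\theta)}-72\sum_{m\ge1}b^{-m\theta}\Big).
\]
The last factor is positive for large $b$.
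\end{proof}

We fix $b$ as in Lemma~\ref{lem:cantor_lower}, with $b^{1-\theta}\ge3$. We also fix $\zeta\in C_c^\infty(\R^{n-1})$ with $0\le\zeta\le1$ and $\zeta=1$ on $[-2,3]^{n-1}$. The functions $u_N:=f_N\otimes\zeta$ satisfy
\begin{equation}\label{eq:uN}
\|u_N\|_{X^\theta(\R^n)}\le CN^{1-\frac\theta2}.
\end{equation}

\subsection{Comparison with Besov and Triebel--Lizorkin spaces}

\begin{theorem}[Sharp inclusions]\label{thm:embeddings}
Let $n\ge1$, $\theta\in(0,1)$ and $q\in[1,+\infty]$.
\begin{enumerate}[(i)]
\item $F^\theta_{1,q}(\R^n)\subset X^\theta(\R^n)$ if and only if $q\le2$.
\item $X^\theta(\R^n)\subset B^\theta_{1,q}(\R^n)$ if and only if $q\ge2$.
\item $B^\theta_{1,q}(\R^n)\subset X^\theta(\R^n)$ if and only if $q=1$.
\item $X^\theta(\R^n)\subset F^\theta_{1,q}(\R^n)$ for no $q$.
\end{enumerate}
\end{theorem}

\begin{proof}
\textit{Proof of (i) and (ii).} Propositions~\ref{prop:easy} and~\ref{prop:besov} give $F^\theta_{1,2}\subset X^\theta\subset B^\theta_{1,2}$, and hence sufficiency. Necessity follows from these two inclusions and \eqref{eq:FB}.

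\smallskip
\textit{Proof of (iii).} The inclusion holds for $q=1$, because $B^\theta_{1,1}=F^\theta_{1,1}$. For the converse, we first show that
\begin{equation}\label{eq:hardy}
\int_{\R^n}\frac{f(x)}{|x|^\theta}\,dx\le C\|f\|_{X^\theta}\qquad\text{for all non-negative }f\in X^\theta.
\end{equation}
For $\eps>0$, let $V_z(x):=x(\eps^2+|x|^2)^{-z/2}$, so that
\[
\diverg V_z=(\eps^2+|x|^2)^{-z/2}\Big(n-\frac{z|x|^2}{\eps^2+|x|^2}\Big).
\]
We have $|\diverg V_{it}|\le n+|t|$ and $|V_{1+it}|\le1$. Let $f=U(\theta)$ with $U\in\mathscr F$. We apply the Three Lines Theorem to $e^{(z-\theta)^2}\int U(z)\diverg V_z\,dx$, integrating by parts on the line $\re z=1$. This gives $|\int f\diverg V_\theta|\le C\|U\|_{\mathscr F}$, with $C$ independent of $\eps$. Since $\diverg V_\theta\ge(n-\theta)(\eps^2+|x|^2)^{-\theta/2}$, we obtain \eqref{eq:hardy} as $\eps\to0^+$.

Now take a non-zero Schwartz function $\psi\ge0$ with spectrum in the unit ball, and let
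\[
f(x):=\sum_{k=1}^N2^{k(n-\theta)}\psi(2^kx).
\]
Then $\|\Delta_jf\|_1\le C2^{-j\theta}$ for all $j$, and $\Delta_jf=0$ for $j>N+2$. Thus $\|f\|_{B^\theta_{1,q}}\le CN^{1/q}$. The left-hand side of \eqref{eq:hardy} equals $cN$, so the inclusion forces $q=1$.

\smallskip
\textit{Proof of (iv).} It suffices to consider $q=+\infty$. Let $1\le j<N$ and $I=[a,a+\ell]\in\mathcal I_j$. If $s\in I^\circ$ and $t\in(a-\ell,a)$, then $[t,s]\cap\bigcup\mathcal I_{j+1}=I^-$. On $I^-$, the function $r_i$ is constant for $i\le j$, while $r_i\varrho$ has zero integral for $i>j$. Since $b^{1-\theta}\ge3$,
\[
|f_N(s)-f_N(t)|\ge2^{-j-1}\Big(b^{j(1-\theta)}-\sum_{i<j}b^{i(1-\theta)}\Big)\ge2^{-j-2}b^{j(1-\theta)}.
\]
Choosing $r=2\ell$, we see that the supremum in \eqref{eq:F}, computed for $u_N$, is at least $c\,2^{-j}b^j$ on $I^\circ\times[0,1]^{n-1}$. For each $j$ there are $2^j$ such boxes, each of measure $b^{-j}/12$, and all the boxes are disjoint. Hence $\|u_N\|_{F^\theta_{1,\infty}}\ge c(N-1)$. By \eqref{eq:uN}, the inclusion is impossible.
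\end{proof}

Statements (iii) and (iv) show that both inclusions in \eqref{eq:sandwich} are strict.

\subsection{Comparison with \texorpdfstring{$S^{\theta,1}$, $BV^\theta$ and $L^{\theta,1}$}{the distributional and Bessel spaces}}

\begin{theorem}[Incomparability]\label{thm:incomparable}
Let $n\ge1$ and $\theta\in(0,1)$. If $Y$ is one of the spaces $S^{\theta,1}(\R^n)$, $BV^\theta(\R^n)$, $L^{\theta,1}(\R^n)$, then $X^\theta(\R^n)\not\subset Y$ and $Y\not\subset X^\theta(\R^n)$.
\end{theorem}

\begin{proof}
Recall that $S^{\theta,1}\subset BV^\theta$. We prove the two assertions separately.

\smallskip
\textit{Step 1: $X^\theta\not\subset Y$.} Suppose that $X^\theta\subset BV^\theta$ or $X^\theta\subset L^{\theta,1}$. Accordingly, let $m(\xi)=i\xi_1|\xi|^{\theta-1}$ or $m(\xi)=|\xi|^\theta$. Then
\[
\Big|\int_{\R^n}\Psi\,m(D)u\,dx\Big|\le C\|\Psi\|_\infty\|u\|_{X^\theta}
\]
for every $\Psi\in C_c^\infty(\R^n)$ and every compactly supported Lipschitz function $u$. Take $u=f_N\otimes\zeta(\cdot/R)$ and $\Psi=\psi\otimes\zeta(\cdot/R)$, where $R\ge1$, $\psi\in C_c^\infty(\R)$ and $|\psi|\le1$. Plancherel's formula and Lemma~\ref{lem:cantor_upper} give, after division by $R^{n-1}$,
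\[
\Big|\int_{\R^n}m\Big(\xi_1,\frac{\xi'}R\Big)\widehat{f_N}(\xi_1)\,\widehat\psi(-\xi_1)\,|\widehat\zeta(\xi')|^2\,d\xi\Big|\le CN^{1-\frac\theta2}.
\]
We let $R\to+\infty$ by dominated convergence. On the line, the multiplier $m(\xi_1,0)$ sends $f_N$ to a non-zero multiple of $K*f_N'$, with $K(x)=|x|^{-\theta}$ or $K(x)=\sgn(x)|x|^{-\theta}$ respectively. Taking the supremum in $\psi$, we find $\|K*f_N'\|_1\le CN^{1-\theta/2}$. On the other hand, Lemma~\ref{lem:cantor_lower} gives
\[
\|K*f_N'\|_1\ge c\sum_{j<N}\sum_{I\in\mathcal I_j}2^{-j}b^j|I^\circ|=\frac{cN}{12},
\]
a contradiction for large $N$.

\smallskip
\textit{Step 2: $Y\not\subset X^\theta$.} By Proposition~\ref{prop:besov}, it is enough to show that neither $S^{\theta,1}$ nor $L^{\theta,1}$ is contained in $B^\theta_{1,2}$. We first note that
\begin{equation}\label{eq:W11}
W^{1,1}(\R^n)\not\subset B^1_{1,2}(\R^n).
\end{equation}
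Otherwise, by mollification, \eqref{eq:B} and Fatou's Lemma, the indicator function $\chi$ of the unit cube would belong to $B^1_{1,2}$. This is false, since $\|\delta^2_{he_1}\chi\|_1=4h$ for small $h>0$.

If $L^{\theta,1}\subset B^\theta_{1,2}$, then $L^1\subset B^0_{1,2}$ by the lifting property. Applying this to $u$ and $\nabla u$ contradicts \eqref{eq:W11}.

Finally, let $u\in W^{1,1}$. By \cite[Lemma~3.28]{CS19}, the function $f:=(-\Delta)^{(1-\theta)/2}u$ is in $L^1$ and $\nabla^\theta f=\nabla u$, so $f\in S^{\theta,1}$. Moreover, $2^j\|\Delta_ju\|_1\le C2^{j\theta}\|\Delta_jf\|_1$ for $j\ge1$. Thus $S^{\theta,1}\subset B^\theta_{1,2}$ would also contradict \eqref{eq:W11}.
\end{proof}

\subsection{Unboundedness of the local Riesz transform}

Fix a radial function $\omega\in C_c^\infty(B_1)$, real-valued and equal to $1$ near the origin, and let
\[
\mathcal Ru(x):=\mathrm{p.v.}\int_{\R^n}\omega(y)\,\frac{y_1}{|y|^{n+1}}\,u(x-y)\,dy.
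\]
The derivatives of order $k$ of the symbol of $\mathcal R$ are bounded by $C_k(1+|\xi|)^{-k}$. By \cite[Section~2.3.7]{T83}, $\mathcal R$ is therefore bounded on every $B^s_{p,q}$, and on every $F^s_{p,q}$ with $p<+\infty$.

\begin{theorem}\label{thm:riesz}
For all $n\ge1$ and $\theta\in(0,1)$, the operator $\mathcal R$ does not map $X^\theta(\R^n)$ into itself. In particular, $X^\theta(\R^n)$ is none of these Besov or Triebel--Lizorkin spaces.
\end{theorem}

\begin{proof}
By the Closed Graph Theorem and \eqref{eq:uN}, it is enough to show that $\|\mathcal Ru_N\|_{X^\theta}\ge cN-C$ whenever $\mathcal Ru_N\in X^\theta$.

For $x'\in[0,1]^{n-1}$, integration in $y'$ gives
\[
\mathcal Ru_N(x)=c_n\,\mathrm{p.v.}\!\int_\R\frac{f_N(y)}{x_1-y}\,dy-(k*f_N)(x_1),\qquad
k(s):=\int_{\R^{n-1}}\frac{(1-\omega(s,y'))\,s}{|(s,y')|^{n+1}}\,dy',
\]
where $c_n>0$. The function $k$ is smooth with bounded derivative, and $\|f_N\|_1\le C$. By Lemma~\ref{lem:cantor_lower} with $K(x)=1/x$, we thus have
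\begin{equation}\label{eq:riesz}
\partial_1\mathcal Ru_N\ge c\,2^{-j}b^{j(2-\theta)}-C\qquad\text{on }I^\circ\times[0,1]^{n-1},\quad I\in\mathcal I_j,\ j<N.
\end{equation}
Let $\phi_I(x_1):=\dist(x_1,\R\setminus I^\circ)$ and consider the functionals
\[
\Theta_z(v):=-\sum_{j<N}\sum_{I\in\mathcal I_j}|I^\circ|^{-z}\int_{I^\circ\times[0,1]^{n-1}}v\,\phi_I'\,dx.
\]
The boxes are disjoint, so $|\Theta_{it}(v)|\le\|v\|_1$. Integrating by parts, we also get $|\Theta_{1+it}(v)|\le\|\nabla v\|_1$. The Three Lines Theorem yields $|\Theta_\theta(v)|\le\|v\|_{X^\theta}$. Since $\int\phi_I=|I^\circ|^2/4$, an integration by parts and \eqref{eq:riesz} give
\[
\Theta_\theta(\mathcal Ru_N)\ge\frac14\sum_{j<N}\sum_{I\in\mathcal I_j}|I^\circ|^{2-\theta}\big(c\,2^{-j}b^{j(2-\theta)}-C\big)\ge c'N-C',
\]
which is the desired bound.
\end{proof}

\appendix

\section{Periodization and Schur's algorithm}\label{sec:appendix}

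The two constructions below are classical. We include the proofs because we need the approximation statement in the first one and the Lipschitz estimate in the second.

\subsection{Periodization of analytic families}

The following result is essentially contained in \cite{Cw78}.

\begin{lemma}\label{lem:periodic}
Let $\lambda>1$ and $U\in\mathscr F$. There is a sequence of $\lambda$-polynomials $(U_m)_m$ that is Cauchy in $\mathscr F$ and satisfies $\|U_m\|_{\mathscr F}\le C\|U\|_{\mathscr F}$ and $U_m(\theta)\to U(\theta)$ in $L^1$. Here $C$ depends only on $\theta$ and $\lambda$.
\end{lemma}

\begin{proof}
Let $T:=2\pi/\log\lambda$ and
\[
\chi(z):=e^{(z-\theta)^2}\,\frac{\lambda^{z-\theta}-1}{(z-\theta)\log\lambda},\qquad\widetilde U(z):=\sum_{l\in\Z}(\chi U)(z+ilT).
\]
Then $\widetilde U\in\mathscr F$ is $iT$-periodic and $\|\widetilde U\|_{\mathscr F}\le C\|U\|_{\mathscr F}$. Since $\chi(\theta)=1$ and $\chi(\theta+ilT)=0$ for $l\ne0$, we have $\widetilde U(\theta)=U(\theta)$. By Cauchy's Theorem,
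\[
g_j:=\frac1T\int_0^T\lambda^{j(s+it)}\,\widetilde U(s+it)\,dt
\]
does not depend on $s\in[0,1]$. Taking $s=1$ shows that $g_j\in W^{1,1}$. On each vertical line, the functions
\[
U_m(z):=\sum_{|j|\le m}\Big(1-\frac{|j|}{m+1}\Big)\lambda^{-jz}g_j
\]
are the Fej\'er means of $\widetilde U$. Hence $\|U_m\|_{\mathscr F}\le\|\widetilde U\|_{\mathscr F}$, and $U_m\to\widetilde U$ in $\mathscr F$ and in $L^1$ on the line $\re z=\theta$.
\end{proof}

\subsection{Schur's algorithm}

The function constructed below is the one with Schur parameters $\gamma_k$, see \cite{Sch17}.

\begin{lemma}\label{lem:schur}
If the absolute constant $\Lambda$ in \eqref{eq:causal} is large enough, the following holds for every $K$. To each $\gamma\in\C^{K+1}$ with Euclidean norm $|\gamma|\le\frac14$ one can associate a function $S(w)=\sum_{k\ge0}s_kw^k$, analytic near the closed unit disc and jointly continuous in $(\gamma,w)$, such that $|S|\le1$ on the disc and
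\[
s_k=\gamma_k\prod_{i<k}(1-|\gamma_i|^2)+q_k(\gamma)\qquad\text{for all }k\ge0.
\]
Here $\gamma_k=0$ for $k>K$, and $(q_k)_{k\ge0}$ is a causal family.
\end{lemma}

\begin{proof}
We first work on the larger ball $|\gamma|\le\frac12$. Write $P^\sharp(w):=\overline{P(1/\overline w)}$, and put $\Pi_{-1}:=1$ and $\Pi_k:=\prod_{i\le k}(1-|\gamma_i|^2)\ge\frac34$. Starting from $N_{-1}=0$ and $D_{-1}=1$, define
\[
N_k:=N_{k-1}+\gamma_kw^kD_{k-1}^\sharp,\qquad D_k:=D_{k-1}+\gamma_kw^kN_{k-1}^\sharp.
\]
By induction, these are polynomials of degree at most $k$, with $D_k(0)=1$ and
\[
D_kD_k^\sharp-N_kN_k^\sharp=\Pi_k.
\]
On $\T$ we thus have $|N_k|<|D_k|$ and $|D_k|\ge\frac12$, and also $|D_k-D_{k-1}|<|D_{k-1}|$. By Rouch\'e's Theorem, no $D_k$ vanishes on the closed disc. So $S:=N_K/D_K$ is analytic there and is bounded by $1$. Since $N_kD_{k-1}-N_{k-1}D_k=\gamma_k\Pi_{k-1}w^k$,
\[
S=\sum_{i=0}^Kw^iG_i,\qquad G_i:=\frac{\gamma_i\Pi_{i-1}}{D_iD_{i-1}}.
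\]
We have $G_k(0)=\gamma_k\Pi_{k-1}$. The formula for $s_k$ therefore holds with $q_k$ equal to the $k$-th Taylor coefficient of $\sum_{i<k}w^iG_i$. Clearly $q_k(0)=0$.

By the Maximum Principle, $|1/D_i|\le2$ on the disc. By the Schwarz Lemma, $|1/D_i-1|\le3|w|$, so that $\frac12\le|D_i|\le2$ for $|w|\le\frac16$. Now $D_i$ depends only on $\gamma_0,\dots,\gamma_i$, and it is real-affine in each of these variables separately. On the smaller ball $|\gamma|\le\frac14$, its partial derivatives are thus bounded by $16$ for $|w|\le\frac16$. Hence, for $\gamma,\gamma^*$ in this ball,
\[
|G_i(\gamma;w)-G_i(\gamma^*;w)|\le C\sum_{j\le i}|\gamma_j-\gamma_j^*|\qquad\text{for }|w|\le\tfrac16,
\]
with $C$ absolute. Cauchy's estimates then give
\[
|q_k(\gamma)-q_k(\gamma^*)|\le C\sum_{i<k}6^{k-i}\sum_{j\le i}|\gamma_j-\gamma_j^*|\le2C\sum_{j<k}6^{k-j}|\gamma_j-\gamma_j^*|,
\]
which is \eqref{eq:causal} for $\Lambda\ge\max\{12C,6\}$.
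\end{proof}

\end{document}
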